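# Generalised antenna functions with any number of hard radiators at N³LO and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalised antenna functions are known for two unresolved emissions between three hard radiators. We construct them for $n$ almost colour-connected final-state emissions between $n+1$ massless hard radiators, for every $n$. We prove their soft, collinear and triple-collinear limits and integrate them exactly in the dimensional regulator, together with all their iterated counterterms. The result follows from a three-term recursion and requires no integral beyond those present at NNLO. The case $n=3$ is the N³LO antenna function $X^0_{7,4}$, whose integrated gluonic form is given explicitly.

## 1. Introduction

Percent-level predictions for jet observables call for QCD corrections at second and, increasingly, third order in the strong coupling. The soft and collinear singularities of real radiation must then be removed by counterterms that can be integrated in $d=4-2\epsilon$ dimensions. This becomes harder as the order and the number of hard partons grow.

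Antenna subtraction [1,2] has reached N³LO for two-jet production in electron-positron annihilation [3], which involves two hard radiators. With more radiators one meets *almost colour-connected* emissions, which are separated in the colour string by one hard parton. Fox, Glover and Marcoli [4] described two such emissions by the antenna functions $X^0_{5,3}$, built with the designer algorithm [5]. These functions entered the recent NNLO calculation of the four-jet rate [6]. The review [7] identifies their extension to N³LO as the next step. To our knowledge, none has been constructed or integrated for more than two emissions.

Here we treat this topology at tree level for any number of emissions. In Section 2 we define the antenna functions $X^0_{2n+1,n+1}$, prove their limits and assemble them into subtraction terms without large-angle soft terms. In Section 3 we integrate them.

Several ingredients come from earlier work:

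- The separation into a central part and two side parts follows [4], and the form of the triple-collinear functions follows [8].
- For one emission, our mapping is the inverse of the original PanGlobal shower map [9].
- Restoring momentum conservation by a boost and a dilatation is familiar from RAMBO [10] and the CoLoRFul soft mapping [11].
- Commuting mappings were studied in [12]. Related direction-preserving kinematics were recently used for double-real corrections in [13,14].

The new results are the construction for arbitrary $n$ and its exact integration.

## 2. Generalised antenna functions for final-state radiation at any order

Consider the colour string $(h_0,u_1,h_1,\dots,u_n,h_n)$, with hard radiators $h_v$ and emissions $u_a$. Labels also denote momenta, $s_{pq}=2p\cdot q$, and $s_a=s_{h_{a-1}h_a}$ is the invariant of *gap* $a$. We decompose

$$u_a=\alpha_ah_{a-1}+\beta_ah_a+k_{\perp a},\qquad \alpha_a=\frac{s_{u_ah_a}}{s_a},\qquad\beta_a=\frac{s_{u_ah_{a-1}}}{s_a}.\tag{1}$$

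The $5\to3$ mapping of [7] only rescales the shared radiator and gives the transverse recoil to the outer two. For $n\ge3$, an inner gap has two shared radiators, and deflecting either changes the eikonal factor in the next gap. We will therefore preserve all radiator directions, up to one common boost.

**Splitting functions.** As in [4,5], we use spin-averaged splitting functions with an identified hard parton. An emission $u$ with momentum fraction $z$, collinear to a radiator $h$, gives $P(z)/s_{uh}$ with

$$P(z)=2\eta\,\frac{1-z}{z}+c(z).\tag{2}$$

Here $\eta=1$ for a gluon emission and $\eta=0$ for a quark. The polynomial $c$ equals $z(1-z)$, $(1-\epsilon)z$ and $1-2z(1-z)/(1-\epsilon)$ for $g\to gg$, $q\to qg$ and $g\to q\bar q$ respectively [5]. A quark emission is assigned to one neighbour, and its splitting functions at the other vanish.

Around an inner radiator, write $(i,j,k,l,m)=(h_{v-1},u_v,h_v,u_{v+1},h_{v+1})$. For a light-like reference $\bar n$, let $z_j=s_{j\bar n}/(s_{j\bar n}+s_{k\bar n}+s_{l\bar n})$, and similarly for $z_k$ and $z_l$. Define

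$$t=s_{jkl},\qquad x=\frac{z_j}{1-z_l},\qquad y=\frac{z_l}{1-z_j},\qquad \tau=z_ls_{jk}+z_js_{kl}-z_ks_{jl}.$$

Decomposing $j$ and $l$ along $k$ and $\bar n$ gives $\tau=2\sqrt{z_jz_ls_{jk}s_{kl}}\cos\phi$, where $\phi$ is their relative azimuth. We take the triple-collinear function with $k$ hard in the form [8]

$$P_{jkl}=\frac{P_j(x)P_l^*(z_l)}{s_{jk}t}+\frac{P_l(y)P_j^*(z_j)}{s_{kl}t}+\frac{R}{t^2},\qquad R=R_0+\frac{R_1\tau}{s_{jk}}+\frac{R_2\tau}{s_{kl}}+\frac{R_3\,t\tau}{s_{jk}s_{kl}}.\tag{3}$$

A star means that the radiator has the flavour obtained by absorbing the other emission. It has no effect if that emission is a gluon. We require $(1-z_j)(1-z_l)R_{0,1,2}$ and $z_jz_lR_3$ to be polynomials in the fractions.

For three gluons, $R=0$ by Eq. (E.2) of [5]. For a quark between two abelian gluons, the result of [15], rewritten with Eq. (6) below, has

$$\begin{aligned}R_0&=2\epsilon(1-\epsilon)+(1-\epsilon)^2\Big[\frac{1-z_j}{1-z_l}+\frac{1-z_l}{1-z_j}\Big],\qquad R_1=-\frac{(1-\epsilon)^2}{1-z_l},\\ R_2&=-\frac{(1-\epsilon)^2}{1-z_j},\qquad R_3=\epsilon(1+\epsilon)-\frac{1+z_k^2-\epsilon(z_j^2+z_l^2)}{z_jz_l}.\end{aligned}\tag{4}$$

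The proofs use only the form (3). They also cover clusters with a quark pair whenever the share with $k$ hard is written in this way.

**Building blocks.** Each emission has a soft block and two collinear blocks,

$$S_a=\frac{2\eta_a}{s_a\alpha_a\beta_a},\qquad C_a^-=\frac{c_a^-\big(\frac{\alpha_a}{1+\alpha_a}\big)}{s_a\beta_a},\qquad C_a^+=\frac{c_a^+\big(\frac{\beta_a}{1+\beta_a}\big)}{s_a\alpha_a}.\tag{5}$$

We say that $C_a^-$ *points at* $h_{a-1}$ and $C_a^+$ at $h_a$, and $c_a^\mp$ are the corresponding polynomials. Two collinear blocks may not point at the same radiator, since their product can be singular when that radiator is soft.

For $j\parallel k\parallel l$, the allowed products $S_jS_l+S_jC_l^-+C_j^+S_l$ tend to $E/(s_{jk}s_{kl})$, where

$$E=e_je_l+e_jc_l(y)+c_j(x)e_l,\qquad e_j=2\eta_jz_k/z_j,\qquad e_l=2\eta_lz_k/z_l.$$

The definition of $\tau$ implies

$$z_kt+\tau=(1-z_j)s_{jk}+(1-z_l)s_{kl}.\tag{6}$$

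Dividing by $z_ks_{jk}s_{kl}t$ and inserting the result in (3) gives

$$P_{jkl}-\frac{E}{s_{jk}s_{kl}}=\frac{d^+}{s_{jk}t}+\frac{d^-}{s_{kl}t}+T,\tag{7}$$

$$d^+=P_j(x)c_l^*(z_l)-\frac{2\eta_j}{x}c_l(y),\qquad T=\frac{R}{t^2}+\frac{E}{z_k}\frac{\tau}{s_{jk}s_{kl}t},$$

and $d^-$ follows from $j\leftrightarrow l$. The functions $d^\pm$ are bounded. Indeed, for $\eta_j=1$ we have $c_l^*=c_l$, and the pole in $x$ cancels because $y-z_l=xy(1-z_l)$. Moreover, $z_jz_lE/z_k$ is bounded. We define two *pair blocks*, each containing both $j$ and $l$:

$$Y_v^+=\Big[\frac{d^+}{s_{jk}t}+\frac T2\Big]_{\bar n=m},\qquad Y_v^-=\Big[\frac{d^-}{s_{kl}t}+\frac T2\Big]_{\bar n=i}.\tag{8}$$

A *tiling* of a set $A$ of emissions is a choice of blocks that contains each element of $A$ exactly once and obeys the pointing rule.

**Momentum mapping.** Fix a set of massless final-state partons, with total momentum $Q$, that contains the string. It may be the string alone. Let $N_0$ be its size before any mapping. A tiling $\pi$ maps a configuration $\Phi$ of this set to $\tilde\Phi_\pi$ in two steps.

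First, each block removes its emissions and adds the following vectors to the radiators parallel to them:

$$S_a,\,C_a^\pm:\quad\alpha_ah_{a-1},\ \ \beta_ah_a;\qquad\qquad Y_v^+:\quad\frac{s_{jm}+s_{lm}}{s_{km}}\,k,\ \ \frac{t}{s_{jm}+s_{km}}\,m.\tag{9}$$

For $Y_v^-$, exchange $i\leftrightarrow m$ and $j\leftrightarrow l$. This leaves $N'$ massless momenta $p'$ with sum $Q'$.

Second, set $\tilde p=\kappa\Lambda p'$. Here $\kappa^2=Q^2/Q'^2$, and $\Lambda$ is the pure boost, in the rest frame of $Q$, that brings $Q'$ to rest. The $\tilde p$ are massless and sum to $Q$.

Acting on a function $O$ of the mapped momenta, the antenna function is

$$X_A[O](\Phi)=\sum_{\pi}\kappa_\pi^{2(N'-N_0\epsilon)}\Big(\prod_{\text{blocks of }\pi}\text{block}\Big)\,O(\tilde\Phi_\pi),\qquad X_\emptyset[O]=O.\tag{10}$$

The choice $A=\{1,\dots,n\}$ defines $X^0_{2n+1,n+1}$. Tilings without pair blocks share one mapping, so there are three distinct mappings at NNLO and five at N³LO.

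**Unresolved limits.** Let $U\subset A$ be non-empty. Let each emission in $U$ become either soft, with momentum proportional to $\lambda$, or collinear to a neighbour, with angle proportional to $\sqrt\lambda$. All other variables stay generic. Give an emission weight $w=2$ if it is soft, $w=1$ if it is collinear and $w=0$ otherwise, and let $w(U)$ be the sum.

Let $L_U$ be the product of $S_a$ for each soft emission, $P/s_{uh}$ for each radiator with one collinear emission, and $P_{jkl}$ for each radiator with two. Let $\bar\Phi$ be the limiting configuration, with soft partons dropped and collinear ones merged. Then, for continuous $O$,

$$X_A[O](\Phi)=L_U\,X_{A\setminus U}[O](\bar\Phi)+o\big(\lambda^{-w(U)}\big).\tag{11}$$

Strongly ordered limits follow by repeated application.

*Proof.* We first identify the blocks that contribute. A block (5) is at most of order $\lambda^{-w}$. For a soft emission only $S$ can reach this order. For a collinear emission only $S$ and the block pointing at its collinear radiator can.

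Since $z_k$ stays away from zero, the bounds on $d^\pm$, $E$, $R_i$ and $\tau$ give

$$|Y^+|\le\frac{\text{const}}{t}\left[\frac1{s_{jk}}+\frac{1}{\sqrt{z_jz_ls_{jk}s_{kl}}}\right],\tag{12}$$

and the mirror bound for $Y^-$. We have $t\sim\lambda$ if each of $j,l$ is soft or collinear to $k$, and $t\sim1$ otherwise. Also $s_{jk}\sim\lambda$ if $j$ is soft or collinear to $k$, and $s_{jk}\sim1$ otherwise. The second term in the bracket is $O(\lambda^{-(w_j+w_l)/2})$.

Hence $Y^+$ never exceeds order $\lambda^{-w_j-w_l}$. It can reach this order in only three cases: both emissions resolved, $j\parallel k$ with $l$ resolved, or $j\parallel k\parallel l$. The mirror statement holds for $Y^-$. Any tiling that contains a subleading block can be dropped.

Each remaining tiling determines a tiling of $A\setminus U$. To obtain it, delete the blocks that contain only unresolved emissions. Then replace each pair block with one unresolved member by the collinear block of its resolved member, pointing at the central radiator.

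The original and reduced tilings have the same limiting mapping. A soft emission adds nothing in (9), and a collinear one adds its own momentum to its radiator. For $j\parallel k$ and $K=j+k$, the block $Y^+$ gives

$$k'\to K+\frac{s_{lm}}{s_{Km}}K,\qquad\text{and adds }\ \frac{s_{Kl}}{s_{Km}}\,m\ \text{ to }m.$$

This is the single-emission rule for $(K,l,m)$. All other added vectors depend on a merged radiator only through its direction. The factors $\kappa$ and their exponents therefore agree as well.

It remains to sum over the tilings with a given image. A block depends on the magnitude of a radiator only if it points at it or is a pair block centred on it. The sum thus factorises into the following local sums.

1. A soft emission gives $S_a$.
2. If $j\parallel k$ is the only emission collinear to $k$, and the image has no block pointing at $k$, we get $S_j+C_j^+\to P_j(x)/s_{jk}$.
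3. If instead the image contains $C_l^-$, we use $s_{kl}\to(1-x)t$ and $t\to s_{Kl}$ to find
$$S_jC_l^-+Y^+\to\frac{1}{s_{jk}t}\Big[\frac{2\eta_j}{x}c_l(y)+d^+\Big]=\frac{P_j(x)}{s_{jk}}\,\frac{c_l^*(z_l)}{s_{Kl}}.$$
The last factor is $C_l^-$ evaluated on $(K,l,m)$.
4. For $j\parallel k\parallel l$, the fractions become independent of the reference. By (7), the sum is $E/(s_{jk}s_{kl})+Y^++Y^-\to P_{jkl}$.

Together with the mirror images of cases 2 and 3, this proves (11). ∎

**Subtraction terms.** Let $M_B$ be a squared matrix element times a jet function, with the emissions in $B$ present. Suppose that it factorises as $M_B\to L_UM_{B\setminus U}$. This is the usual factorisation, restricted to the spin-averaged share in which the $h_v$ are hard. Then, in every limit above,

$$\sum_{r\ge0}(-1)^r\sum_{(A_1,\dots,A_r)}X_{A_1}\Big[X_{A_2}\big[\cdots X_{A_r}[M_{A_{r+1}}]\cdots\big]\Big]=o\big(\lambda^{-w(U)}\big).\tag{13}$$

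The sum runs over ordered sequences of disjoint non-empty sets of emissions. The set $A_{r+1}$ contains the remaining emissions and may be empty. The term $r=0$ is the real-emission contribution.

*Proof.* Each mapping rescales the radiators and applies one finite boost and dilatation. An emission that is soft or collinear, and is not removed, therefore stays so.

In a given term, let $A_q$ be the last set that meets $U$, and put $U'=U\cap A_q$. If $q=r+1$ or $A_q\ne U'$, pair the term with the one in which $A_q$ is replaced by the two consecutive sets $U'$ and $A_q\setminus U'$. Otherwise pair it with the term in which $A_q$ is merged with $A_{q+1}$. These operations are mutually inverse and change the sign.

Paired terms share their first $q-1$ operators, whose blocks are together at most of order $\lambda^{-w(U\setminus U')}$. Their inner parts agree up to $o(\lambda^{-w(U')})$, by (11) or by the factorisation of $M$. ∎

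## 3. Analytic integration at N³LO and beyond

To include the iterated terms in (13), we allow extra weights $s_a^{-\nu_a\epsilon}$ on gaps $a\notin A$. For $N$ partons before the mapping and $N_0=N+\sum_a\nu_a$, the integrated antenna $\mathcal X_A$ is defined by

$$\big(8\pi^2(4\pi)^{-\epsilon}e^{\epsilon\gamma}\big)^{|A|}\int d\Phi_N\prod_as_a^{-\nu_a\epsilon}\,X_A[O]=\int d\tilde\Phi_{N'}\,\mathcal X_A\,O.\tag{14}$$

Integrals are evaluated at small negative $\epsilon$ and continued. Let $\tilde s_a$ be the mapped invariants and $\mathcal N=e^{\epsilon\gamma}/(2\Gamma(1-\epsilon))$. Define $B_0=1$ and

$$B_p(\nu)=\frac{\Gamma(-p\epsilon)\,\Gamma(2-(2+\nu)\epsilon)}{\Gamma(2-(2+\nu+p)\epsilon)},\qquad \hat c(\nu)=\int_0^1dz\,z^{-\epsilon}(1-z)^{-(2+\nu)\epsilon}c(z).\tag{15}$$

We introduce $4\times4$ matrices with labels $\{0,1,2,\mathsf c\}$. Entries not listed are zero.

- **Radiator $v$.** With $\nu=\nu_v+\nu_{v+1}$ and $p,q\in\{0,1,2\}$,
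$$V_v(p,q)=B_p(\nu)B_q(\nu+p),\quad V_v(\mathsf c,q)=\hat c_v^+(\nu)B_q(\nu+1),\quad V_v(p,\mathsf c)=\hat c_{v+1}^-(\nu)B_p(\nu+1).$$
Quantities referring to gaps outside the string are zero.
- **Gap $a\in A$.** $G_a(1,1)=2\eta_a\mathcal N\tilde s_a^{-\epsilon}$ and $G_a(\mathsf c,1)=G_a(1,\mathsf c)=\mathcal N\tilde s_a^{-\epsilon}$.
- **Gap $a\notin A$.** $G_a(0,0)=\tilde s_a^{-\nu_a\epsilon}$.
- **Pair $v,v+1\in A$.** $D_v(0,2)=\mathcal Y_v^+\tilde s_{v+1}^{-2\epsilon}$ and $D_v(2,0)=\mathcal Y_v^-\tilde s_v^{-2\epsilon}$, with the constants $\mathcal Y^\pm$ of Eq. (21).

With $e$ the unit vector of label $0$, the result for every $n$ is

$$\boxed{\ \mathcal X_A=Z_n\,e,\qquad Z_a=\big(Z_{a-1}G_a+Z_{a-2}D_{a-1}\big)V_a,\qquad Z_0=e^{T}V_0,\quad Z_{-1}=0.\ }\tag{16}$$

Each term of (16) is a constant times powers $\tilde s_a^{-\nu_a'\epsilon}$ on emptied gaps, with one unit of $\nu'$ for each removed emission. This is again a weight of the type allowed in (14). Successive applications of (16) therefore integrate every term of (13), partially or completely. We derive (16) in three steps.

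**Removing momentum conservation.** Write $[dp]=d^dp\,\delta_+(p^2)/(2\pi)^{d-1}$. Without momentum conservation, the first step of the mapping turns $\prod[dp]$, multiplied by the blocks and weights, into $\prod[dp']\,d\varrho$. The radiation measure $d\varrho$, computed below, is Lorentz invariant and has mass dimension $-2(N_0-N')\epsilon$. We claim that the tiling contributes exactly $\int d\varrho$, evaluated on the mapped momenta, to $\mathcal X_A$.

Insert $1=\int d^dQ'\,\delta^d(Q'-\sum p')$ and substitute $p'=g^{-1}\tilde p$, with $g=\kappa\Lambda$. The three factors transform as

$$\prod[dp']\,\delta^d\big(Q'-\textstyle\sum p'\big)=\kappa^{d-N'(d-2)}\prod[d\tilde p]\,\delta^d\big(Q-\textstyle\sum\tilde p\big),$$

$$d\varrho\to\kappa^{2(N_0-N')\epsilon}d\varrho,\qquad\delta^d(Q-g^{-1}\hat Q)=\kappa^d\,\delta^d(gQ-\hat Q).$$

Here $\hat Q$ is the total momentum reconstructed from the $\tilde p$ and the radiation variables. It is independent of $Q'$.

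In the rest frame of $Q$, the vector $gQ$ is $Q^2/Q'^2$ times the spatial reflection of $Q'$. The map $Q'\mapsto gQ$ is thus a bijection of the forward cone, with Jacobian $\kappa^{2d}$. Integrating over $Q'$ removes the last delta function and gives $\kappa^{-2d}$. The product of all factors is $\kappa^{-2(N'-N_0\epsilon)}$, which cancels the weight in (10). This proves the claim.

**Integrals at each radiator.** Including the normalisation in (14), the measure for one emission is

$$\mathcal N\,s_a^{1-\epsilon}(\alpha_a\beta_a)^{-\epsilon}\,d\alpha_a\,d\beta_a\,d\Omega,\qquad0<\alpha_a,\beta_a<\infty,\qquad\int d\Omega=1.\tag{17}$$

At each end of its gap, a block (5) then supplies one of two factors. With $\beta$ the coefficient added to that radiator, they are $\beta^{-1-\epsilon}d\beta$ (label 1) and $\beta^{-\epsilon}c(\beta/(1+\beta))\,d\beta$ (label $\mathsf c$). We show below that a pair block supplies $\beta^{-1-2\epsilon}d\beta$ to its reference radiator (label 2). Label 0 means that nothing is added.

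Take a radiator that is not the centre of a pair block. It has $h'=\xi h$ with $\xi=1+\beta+\alpha$, where $\beta$ and $\alpha$ come from its two sides. Then $[dh]=\xi^{-2+2\epsilon}[dh']$. Expressing the adjacent invariants through $h'$ gives a further factor $\xi^{(\nu+p+q)\epsilon}$, where $\mathsf c$ counts as 1.

The variables $\beta$ and $\alpha$ occur nowhere else, so the integral factorises over radiators. For $q=1,2$,

$$\int_0^\infty\frac{d\alpha}{\alpha^{1+q\epsilon}}\,(1+\beta+\alpha)^{-2+(2+\nu+p+q)\epsilon}=B_q(\nu+p)\,(1+\beta)^{-2+(2+\nu+p)\epsilon}.$$

The remaining integral gives $B_p(\nu)$ or, with $z=\beta/(1+\beta)$, gives $\hat c(\nu)$. These are the entries of $V$, and $V(\mathsf c,\mathsf c)=0$ implements the pointing rule. Classifying tilings by whether gap $a$ ends a pair block gives the recursion (16).

**The pair constant.** For $Y^+$, decompose both $j$ and $l$ along $k$ and $m$. Their coefficients along $k$ are $z_j/z_k$ and $z_l/z_k$, and $k'=k/z_k$. Introduce vectors along their transverse momenta, with

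$$\mathbf q_j^2=\frac{(1-z_j)s_{jk}}{z_k},\qquad\mathbf q_l^2=\frac{(1-z_l)s_{kl}}{z_k}.$$

With $\rho^2=xy$, so that $1-\rho^2=z_k/((1-z_j)(1-z_l))$, Eq. (6) gives

$$\tau=2\rho z_k\,\mathbf q_j\cdot\mathbf q_l,\qquad t=\mathbf q_j^2+\mathbf q_l^2-2\rho\,\mathbf q_j\cdot\mathbf q_l.$$

Using (17) twice and $[dk]=z_k^{2-2\epsilon}[dk']$, the measure for the three partons becomes

$$\frac{e^{2\epsilon\gamma}}4\,[dk']\,dz_j\,dz_l\,(z_jz_kz_l)^{-\epsilon}\times(1-\rho^2)^{1-\epsilon}\,\frac{d^{2-2\epsilon}\mathbf q_j\,d^{2-2\epsilon}\mathbf q_l}{\pi^{2-2\epsilon}}.\tag{18}$$

The part after the multiplication sign integrates $e^{-t}$ to one. Denote this Gaussian average by $\langle\cdot\rangle$. By homogeneity, integrating $Y^+$ at fixed $t$ gives $\langle t^2Y^+\rangle\,t^{-1-2\epsilon}dt/\Gamma(2-2\epsilon)$.

By (9), the coefficient added to $m$ satisfies $t=\beta(1-z_l)s_{k'm}$. This produces the label-2 factor announced above, multiplied by $[(1-z_l)s_{k'm}]^{-2\epsilon}$.

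We need three averages and their mirror images:

$$\Big\langle\frac t{s_{jk}}\Big\rangle=-\frac{1-2\epsilon}{\epsilon(1-z_l)},\qquad\Big\langle\frac\tau{s_{jk}}\Big\rangle=\frac{2z_jz_l}{1-z_l},\qquad\Big\langle\frac{t\tau}{s_{jk}s_{kl}}\Big\rangle=2(1-2\epsilon)F.\tag{19}$$

For a function $f$ of degree $-1$ in the invariants, $\langle tf\rangle=(1-2\epsilon)\langle f\rangle$. The first two averages then follow from the shift $\mathbf q_l\to\mathbf q_l+\rho\,\mathbf q_j$.

For the third, use $\tau/(s_{jk}s_{kl})=2\rho\,\mathbf q_j\cdot\mathbf q_l/((1-\rho^2)\mathbf q_j^2\mathbf q_l^2)$. Schwinger parameters for the two denominators give

$$\Big\langle\frac{\tau}{s_{jk}s_{kl}}\Big\rangle=\frac{2\rho^2(1-\epsilon)}{(1-\rho^2)^{\epsilon}}\int_1^\infty\!\!\int_1^\infty\frac{da\,db}{(ab-\rho^2)^{2-\epsilon}}=2F.$$

Integrating over $b$ and setting $\omega=(1-\rho^2)/(a-\rho^2)$, we obtain

$$F=\int_0^1d\omega\,\frac{\zeta\,\omega^{-\epsilon}}{1+\zeta\omega}=\int_{\mathrm{Re}\,\sigma=\frac12}\frac{d\sigma}{2\pi i}\,\frac{\pi\,\zeta^\sigma}{(\sigma-\epsilon)\sin\pi\sigma},\qquad\zeta=\frac{z_jz_l}{z_k}.\tag{20}$$

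Finally put $z_l=z$ and $z_j=x(1-z)$, so that $\zeta=xz/(1-x)$. Then

$$\mathcal Y^+=\frac{e^{2\epsilon\gamma}}{4\Gamma(1-2\epsilon)}\int_0^1\!\!\int_0^1\frac{dx\,dz}{[x(1-x)z]^{\epsilon}(1-z)^{4\epsilon}}\left\{-\frac{d^+}\epsilon+(1-z)\left[\Big(R_3+\frac E{z_k}\Big)F+\frac{\bar R}{2(1-2\epsilon)}\right]\right\},\tag{21}$$

where $\bar R=R_0+2z_jz_l\,[R_1/(1-z_l)+R_2/(1-z_j)]$. The constant $\mathcal Y^-$ is the mirror image. This completes the derivation of (16). ∎

Since $d^+$ is bounded and $F\le\text{const}\,\sqrt\zeta$, the only pole of (21) is the explicit one. After inserting (20), every term is a value of the integral used at NNLO in Eq. (2) of [7], or a single Mellin–Barnes integral over it:

$$\begin{aligned}I(b_1,\dots,b_5)&=\int_0^1\!\!\int_0^1dx\,dz\;x^{b_1}(1-x)^{b_2}z^{b_3}(1-z)^{b_4}\big(1-x(1-z)\big)^{b_5}\\&=\mathrm B(1+b_1,1+b_2)\,\mathrm B(1+b_3,1+b_4)\;{}_3F_2(1+b_1,1+b_4,-b_5;\,2+b_1+b_2,\,2+b_3+b_4;\,1).\end{aligned}$$

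Here $\mathrm B$ is Euler's beta function.

**Gluonic antenna functions.** For gluons, $c=z(1-z)$, $R=0$ and $\mathcal Y^+=\mathcal Y^-=\mathcal Y$. With $K_\sigma(p,q,r)=I(p+\sigma-\epsilon,\,1-\sigma-\epsilon,\,q+\sigma-\epsilon,\,1-4\epsilon,\,-r)$, Eq. (21) reads

$$\begin{aligned}\mathcal Y=\frac{e^{2\epsilon\gamma}}{4\Gamma(1-2\epsilon)}\bigg\{&-\frac{2K_0(-1,1,0)+K_0(1,1,0)-2K_0(-1,1,2)}{\epsilon}\\&+\int\frac{d\sigma}{2\pi i}\,\frac{\pi\,[4K_\sigma(-1,-1,0)+2K_\sigma(-1,1,2)+2K_\sigma(1,-1,0)]}{(\sigma-\epsilon)\sin\pi\sigma}\bigg\}.\end{aligned}\tag{22}$$

Let $b=B_1(0)$, $b'=B_1(1)$ and $\hat c=\hat c(0)=\Gamma(2-\epsilon)\Gamma(2-2\epsilon)/\Gamma(4-3\epsilon)$. At NLO, NNLO and N³LO, the recursion gives

$$\mathcal X^0_3(\tilde s)=2\mathcal N\,b(b+\hat c)\,\tilde s^{-\epsilon},\tag{23}$$

$$\mathcal X^0_{5,3}=\mathcal N^2bb'\big[4(b+\hat c)^2-\hat c^2\big](\tilde s_1\tilde s_2)^{-\epsilon}+\mathcal Y\,B_2(0)\big(\tilde s_1^{-2\epsilon}+\tilde s_2^{-2\epsilon}\big),\tag{24}$$

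$$\begin{aligned}\mathcal X^0_{7,4}={}&4\mathcal N^3b\,b'^2(b+\hat c)\big[2(b+\hat c)^2-\hat c^2\big](\tilde s_1\tilde s_2\tilde s_3)^{-\epsilon}\\&+\mathcal Y\Big\{\big[B_2(0)\tilde s_1^{-2\epsilon}+B_2(1)\tilde s_2^{-2\epsilon}\big]\mathcal X_3^0(\tilde s_3)+(\tilde s_1\leftrightarrow\tilde s_3)\Big\}.\end{aligned}\tag{25}$$

We make two analytic checks. First, (23) equals $\tilde s^{-\epsilon}[1/\epsilon^2+11/(6\epsilon)+O(1)]$. For two quark radiators, $11/6$ is replaced by $3/2$. These are the standard poles [5].

Second, we compare (24) with the integrated iterated term $X_{\{1\}}[X_{\{2\}}[\,\cdot\,]]$. By (16), the latter is

$$2\mathcal N^2b(b+\hat c)\,[2bb'+b'\hat c+b\,\hat c(1)]\,(\tilde s_1\tilde s_2)^{-\epsilon}.$$

A double pole in the difference would compare the two orderings of two identical splittings, so we expect it to vanish. Using $b-b'=O(\epsilon)$ and $\hat c(1)-\hat c=5\epsilon/36+O(\epsilon^2)$, the terms without $\mathcal Y$ leave $1/(16\epsilon^2)$. Changing variable from $z$ to $y$ in the last term of $d^+$ gives

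$$\int_0^1\!\!\int_0^1dx\,dz\;d^+=\Big(\int_0^1dz\,c(z)\Big)^2+2\int_0^1dy\,c(y)\ln(1-y)=-\frac14 .$$

Hence $\mathcal Y=1/(16\epsilon)+O(1)$. The pair blocks contribute $-1/(16\epsilon^2)$, and the double pole cancels.

## 4. Conclusions and outlook

We have extended generalised antenna functions from two almost colour-connected emissions to any number. Equation (10) defines them, Eq. (11) gives their limits, and Eq. (13) combines them into subtraction terms without large-angle soft contributions. Equation (16) integrates these terms exactly in $\epsilon$. It involves only Gamma functions, powers of neighbouring hard invariants and the NNLO constants $\mathcal Y^\pm$. Equation (25) is the gluonic result at N³LO.

This settles one family of emission topologies and is not a complete N³LO scheme. The mixed topology $X^0_{6,3}$, with two colour-connected emissions, remains to be constructed, as do the loop-level and initial-state antenna functions. Our mappings differ from those of [4], so lower-order terms must be taken from the same family (10). The global dilatation is also not collinear safe when two radiators become collinear to each other [16]. That configuration lies outside the limits treated here, but it must be addressed when colour-connected limits are added. No numerical implementation has been carried out.
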